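\documentclass[aps,onecolumn]{revtex4}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\nw}{{n\to w}}
\newcommand{\wn}{{w\to n}}
\newcommand{\br}{\mathbf{r}}

\begin{document}

\title{First-passage times in varying-width channels under a transverse force: Monotonicity and exact strong-field laws in two and three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider a Brownian particle that crosses a symmetric planar channel, or an axisymmetric tube, under a constant force perpendicular to the axis. An analysis based on the modified Fick-Jacobs equation has suggested that the mean crossing time of an expanding cone is minimal at a finite force. Working with the full diffusion problem, we prove that no such minimum exists. For every smooth monotone wall profile and a transversally equilibrated start, a stronger force shifts the whole distribution of narrow-to-wide times downward and that of wide-to-narrow times upward. For cones of any slope we obtain the exact strong-field laws in both directions. The narrow-to-wide time vanishes as the inverse force. The wide-to-narrow time has an Arrhenius form, whose prefactor we find in closed form. In two dimensions the Fick-Jacobs prefactor is too large at every slope, by 30\% at unit slope and by an unbounded factor for steep walls.
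\end{abstract}

\maketitle

\section{Introduction}

Diffusion through pores and channels controls transport in membranes, porous solids, and microfluidic devices \cite{Hanggi}. When the cross section varies, the particle drifts toward the wider regions. The usual description of this effect is the Fick-Jacobs (FJ) equation \cite{Jacobs}, corrected by a position-dependent diffusivity \cite{Zw,RR,KP}. Mean first-passage times (MFPTs) between the ends of a cone are a standard test of this reduction \cite{BDB}.

A transverse force, such as gravity, adds an energetic contribution to the entropic one. Kalinay \cite{Kalinay} derived the corresponding diffusivity for symmetric planar channels and tested it on exact stationary flows through cones with special opening angles. Pompa-Garc\'ia and Dagdug \cite{PD} treated asymmetric channels. Pompa-Garc\'ia, Castilla, Metzler, and Dagdug \cite{PCMD} used this diffusivity to compute the MFPTs across a planar cone and compared them with simulations (see also Ref.~\cite{PMD}). They reported a minimum of the narrow-to-wide MFPT at finite force and raised the possibility of a discontinuity at infinite force. They left open whether the reduction remains valid in strong fields, and what happens in three dimensions.

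Rigorous results on the force dependence are known for simpler exit problems. The exit time of Brownian motion from the center of an interval decreases stochastically with the drift, as shown by Evans, Pek\"oz, and Righter \cite{EPR} and by Geng and Markowsky \cite{GM}. There the drift points at an absorbing boundary. In the channel it is parallel to the exit and influences the passage only through reflections at the walls. We know of no earlier monotonicity theorem for this situation.

In this article we answer the questions of Ref.~\cite{PCMD} without dimensional reduction. Section~\ref{model} defines the model and recalls the FJ predictions. In Sec.~\ref{results} we prove monotonicity in the force, derive the two strong-field laws, and compare them with the reduced description. Section~\ref{summary} contains our conclusions.

\section{Channel model and effective one-dimensional description}
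\label{model}

Let $d=2$ or $3$. We denote by $x$ the axial coordinate, by $\rho$ the distance from the axis, and by $\varphi$ the angle around the axis, measured from the direction $\mathbf e$ of the force. For $d=2$, $\varphi$ takes only the values $0$ and $\pi$. The depth below the axis is $a=\rho\cos\varphi$. The channel is
\begin{equation}
\Omega=\{0\le x\le L,\ \rho\le h(x)\},
\end{equation}
where $h$ is positive, nondecreasing, and twice continuously differentiable. The \emph{cone} is the case
\begin{equation}
h(x)=b+\lambda x,\qquad \lambda=\tan\theta>0,\qquad R=b+\lambda L .
\end{equation}
With force $G$, bulk diffusivity $D_0$, and $g=G/k_BT\ge0$, the particle obeys
\begin{equation}
d\br=D_0g\,\mathbf e\,dt+\sqrt{2D_0}\,d\mathbf W+\mathbf n\,d\ell .
\label{sde}
\end{equation}
Here $\mathbf W$ is a Wiener process, $\mathbf n$ is the inward normal, and the boundary local time $\ell$ enforces reflection.

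We write $t_\nw$ for the time to reach $x=L$ from the reflecting end $x=0$, and $t_\wn$ for the time to reach $x=0$ from the reflecting end $x=L$. Their means are $\tau_\nw$ and $\tau_\wn$. The start is called \emph{equilibrated} if its density on the initial cross section is proportional to $e^{ga}$. This is the transverse distribution on which the FJ reduction is built.

For the planar cone the reduction gives \cite{Kalinay,PD,PCMD}
\begin{equation}
\tau^{\rm FJ}_\nw=\int_0^L\!\frac{dx}{D(x)A(x)}\int_0^x\!A(x')dx',\qquad
\tau^{\rm FJ}_\wn=\int_0^L\!\frac{dx}{D(x)A(x)}\int_x^L\!A(x')dx',
\label{FJ}
\end{equation}
where $A=(2/g)\sinh gh$ and
\begin{equation}
D=\frac{D_0}{(1+\lambda^2)^{\eta}},\qquad
\eta=1-\frac{2(gh\coth gh-1)}{\sinh^2gh}.
\end{equation}
We have $\eta\le1$, and $\eta\to1$ uniformly as $g\to\infty$. Evaluating the integrals in this limit yields
\begin{equation}
\tau^{\rm FJ}_\nw\simeq\frac{L(\lambda+1/\lambda)}{D_0g},\qquad
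\tau^{\rm FJ}_\wn\simeq\frac{e^{g\lambda L}}{D_0g^2\lambda\sin\theta\cos\theta}.
\label{FJlim}
\end{equation}
The minimum in Ref.~\cite{PCMD} was inferred from a nonzero curve for $g\to\infty$ that lies above some curves for finite $g$. Equation~(\ref{FJlim}) shows that this curve cannot be the limit of Eq.~(\ref{FJ}). Whether the true MFPT has a minimum, local or global, must be decided from Eq.~(\ref{sde}).

\section{Results and discussion}
\label{results}

In the proofs we set $D_0=1$. The letters $C$ and $c$ denote positive constants that depend only on the geometry.

\subsection{Monotonicity in the force}

\begin{theorem}
\label{mono}
Let $d=2$ or $3$, and let $h$ be any profile allowed in Sec.~\ref{model}. Suppose the start is equilibrated, or is a fixed point on the axis or directly below it ($\varphi=0$). Then for every $t>0$, the probability $\Prob(t_\nw>t)$ is nonincreasing in $g\ge0$, and $\Prob(t_\wn>t)$ is nondecreasing in $g\ge0$.
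\end{theorem}

The proof shows that certain weighted angular Fourier coefficients keep their sign under the dynamics. This use of positivity is inspired by Ginibre's correlation inequalities for plane rotators \cite{Ginibre}.

\emph{Step 1: Reduction to a Markov chain.} Let both ends reflect. Take positive bounded smooth functions $f_1,\dots,f_N$ of $x$ with bounded derivatives, either all nondecreasing ($\sigma=1$) or all nonincreasing ($\sigma=-1$). It suffices to prove that
\begin{equation}
\sigma\,\E\prod_{j=1}^Nf_j\big(x(j\delta)\big)\quad\text{is nondecreasing in }g .
\label{prod}
\end{equation}
Indeed, $\Prob(\max_{[0,t]}x<L)$ is obtained from such expectations with $\sigma=-1$ by successive limits, and $\Prob(\min_{[0,t]}x>0)$ from those with $\sigma=1$.

Consider the chain
\begin{equation}
\br_{j+1}=\Phi\big(\br_j+g\delta\,\mathbf e+\sqrt{2\delta}\,\boldsymbol\xi_j\big),
\end{equation}
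where the $\boldsymbol\xi_j$ are independent standard Gaussian vectors and $\Phi$ is the nearest-point projection onto $\Omega$. As $\delta\to0$, this scheme converges in law to Eq.~(\ref{sde}), uniformly on bounded time intervals. This holds for convex domains and for domains with uniform exterior sphere and interior cone conditions \cite{Saisho,Slominski}, which include $\Omega$. Since we may insert factors $f_j=1$, it is enough to prove (\ref{prod}) for the chain.

If $\Omega$ is not convex, the projection is single-valued and Lipschitz only near $\Omega$. In that case we first replace $\rho$ by $\min\{\rho,h(x)+\epsilon\}$ and clip $x$ to $[-\epsilon,L+\epsilon]$, for a small fixed $\epsilon$ and with $h$ extended by constants. The probability that this modification is used before a given time vanishes as $\delta\to0$.

The map $\Phi$ is Lipschitz and has the form $(x,\rho,\varphi)\mapsto(x',\rho',\varphi)$, where
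\begin{equation}
\rho'\le\rho,\qquad x'\text{ and }\rho'\text{ are nondecreasing in both }x\text{ and }\rho .
\label{order}
\end{equation}
The first property is clear. The second follows from a standard lattice argument \cite{Topkis}. Because $h$ is nondecreasing, the section of $\Omega$ in the $(x,\rho)$ half-plane is closed under the coordinatewise minimum $\wedge$ and maximum $\vee$. If $z_1\le z_2$ coordinatewise and their projections are $z_1',z_2'$, then
\[
|z_1-z_1'\wedge z_2'|^2+|z_2-z_1'\vee z_2'|^2\le|z_1-z_1'|^2+|z_2-z_2'|^2 .
\]
Uniqueness of the projection forces $z_1'=z_1'\wedge z_2'$. The preliminary clipping also satisfies (\ref{order}).

Define $Q\psi(\br)=\E\,\psi(\br+g\delta\mathbf e+\sqrt{2\delta}\,\boldsymbol\xi)$. The expectation in (\ref{prod}) is $u_0(\br_0)$, where $u_N=1$ and
\begin{align}
u_j&=Q\big[(f_{j+1}u_{j+1})\circ\Phi\big],\label{rec}\\
\partial_gu_j&=\delta\,\partial_au_j+Q\big[(f_{j+1}\partial_gu_{j+1})\circ\Phi\big].\label{recg}
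\end{align}
These functions are smooth and even in $\varphi$.

\emph{Step 2: Two classes of functions.} Let $\langle\cdot\rangle$ be the uniform average over $\varphi$ at fixed $(x,\rho)$. For $\psi$ even in $\varphi$ and integer $n$, put
\begin{equation}
m_n[\psi]=\langle e^{ga/2}\psi\cos n\varphi\rangle,\qquad
p_n=m_n[\partial_\rho\psi],\qquad
q_n=-\langle e^{ga/2}\rho^{-1}\partial_\varphi\psi\,\sin n\varphi\rangle,
\end{equation}
with $q_n=0$ for $d=2$. The coefficients $m_n$ and $p_n$ are even in $n$, and $q_n$ is odd. For $n\ge0$ let
\begin{equation}
S_n[\psi]=m_{-n}+m_{-n+2}+\dots+m_n=\langle e^{ga/2}\psi\,U_n\rangle,
\end{equation}
where $U_n=\sin[(n+1)\varphi]/\sin\varphi$ is the Chebyshev polynomial of the second kind in $\cos\varphi$. We define two classes by inequalities required for all $n\ge0$ and almost all $(x,\rho)$:
\begin{align*}
\psi\in\mathcal C:&\quad m_n[\psi]\ge0,\quad\sigma m_n[\partial_x\psi]\ge0,\quad\sigma p_n\ge0,\quad\sigma q_n\ge0;\\
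\psi\in\mathcal D:&\quad\sigma S_n[\psi]\ge0 .
\end{align*}

The two classes are linked by
\begin{equation}
\psi\in\mathcal C\quad\Longrightarrow\quad\partial_a\psi\in\mathcal D .
\label{link}
\end{equation}
To see this, use $\partial_a=\cos\varphi\,\partial_\rho-\rho^{-1}\sin\varphi\,\partial_\varphi$ to obtain
\[
2m_j[\partial_a\psi]=p_{j+1}+p_{j-1}+q_{j+1}-q_{j-1}.
\]
On summing over $j=-n,-n+2,\dots,n$, the $q$ terms telescope to $2q_{n+1}$. All remaining terms have the sign $\sigma$.

\emph{Step 3: Invariance.} Each of the three operations in Eq.~(\ref{rec}) preserves both classes.

(i) Multiplication by $f=f_j$ multiplies every coefficient by $f>0$. It also adds $f'm_n[\psi]$, which has the sign $\sigma$, to $m_n[\partial_x\psi]$.

(ii) Under composition with $\Phi$, the weight factorizes as
\[
e^{g\rho\cos\varphi/2}=e^{g\rho'\cos\varphi/2}\,e^{g(\rho-\rho')\cos\varphi/2}.
\]
By (\ref{order}), the last factor is a power series in $\cos\varphi$ with nonnegative coefficients. Each of the families $F_n=\cos n\varphi$, $\sin n\varphi$, and $U_n$ obeys $2\cos\varphi\,F_n=F_{n+1}+F_{n-1}$, with $U_{-1}=0$. Multiplication by the last factor therefore preserves all the sign conditions. By the chain rule and (\ref{order}), the $x$ and $\rho$ derivatives of $\psi\circ\Phi$ are nonnegative combinations of those of $\psi$, with coefficients independent of $\varphi$. The term $\rho^{-1}\partial_\varphi\psi$ acquires the factor $\rho'/\rho$.

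(iii) Completing the square gives $e^{ga/2}Q\psi=e^{-g^2\delta/4}e^{\delta\nabla^2}(e^{ga/2}\psi)$. The heat kernel depends on the angles only through $e^{\zeta\cos(\varphi-\varphi_1)}$, with $\zeta=\rho\rho_1/2\delta$. Hence
\begin{equation}
m_n[Q\psi](x,\rho)=\int K\,\mu_n(\zeta)\,m_n[\psi](x_1,\rho_1)\,dx_1d\rho_1,\qquad
\mu_n(\zeta)=\langle e^{\zeta\cos\varphi}\cos n\varphi\rangle,
\label{heat}
\end{equation}
with a kernel $K\ge0$ that does not depend on $n$. For $d=3$, $\mu_n$ is the Bessel function $I_n$. For $d=2$, it equals $\cosh\zeta$ for even $n$ and $\sinh\zeta$ for odd $n$. In both cases
\begin{equation}
\mu_{n-1}\ge\mu_{n+1}\ge0\qquad(n\ge0),
\label{mu}
\end{equation}
because $I_{n-1}-I_{n+1}=2nI_n/\zeta$.

The operator $Q$ commutes with Cartesian derivatives, so the first two conditions of $\mathcal C$ are preserved. For the other two, consider the Cartesian operator $\partial_+=e^{i\varphi}(\partial_\rho+i\rho^{-1}\partial_\varphi)$, which is simply $\partial_a$ for $d=2$. It satisfies
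\[
p_n+q_n=\langle e^{ga/2}e^{i(n-1)\varphi}\partial_+\psi\rangle,\qquad
p_n-q_n=\langle e^{ga/2}e^{-i(n+1)\varphi}\partial_+\psi\rangle .
\]
Thus $p_n\pm q_n$ transforms as in Eq.~(\ref{heat}) with the multiplier $\mu_{n\mp1}$. The pair $(p_n,q_n)$ is therefore multiplied by a matrix with entries $(\mu_{n-1}\pm\mu_{n+1})/2$, which are nonnegative by (\ref{mu}).

Finally, summation by parts gives
\[
\mu_nm_{-n}+\dots+\mu_nm_n=\mu_nS_n+(\mu_{n-2}-\mu_n)S_{n-2}+(\mu_{n-4}-\mu_{n-2})S_{n-4}+\cdots,
\]
ending at $S_0$ or $S_1$. By (\ref{mu}), $Q$ also preserves $\mathcal D$.

\emph{Step 4: Conclusion.} The constant $u_N=1$ lies in $\mathcal C$, so every $u_j$ does. Equations~(\ref{recg}) and (\ref{link}) then give $\partial_gu_j\in\mathcal D$ by backward induction.

On the axis, the condition $\sigma S_0\ge0$ reads $\sigma\partial_gu_0\ge0$. Next, $(1+\cos\varphi)^k$ is a nonnegative combination of the $U_n$, so that
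\[
\sigma\langle e^{ga/2}(1+\cos\varphi)^k\,\partial_gu_0\rangle\ge0 .
\]
Normalizing and letting $k\to\infty$ gives $\sigma\partial_gu_0\ge0$ at $\varphi=0$.

For the equilibrated start at $x=x_0$, begin on the axis and prepend steps in which $x$ is frozen. In these steps $f=1$, $Q$ acts only on the transverse variables, and $\Phi$ is $\rho\mapsto\min\{\rho,h(x_0)\}$. Steps 2 and 3 apply unchanged, also with a different step length. We take the continuum limit of the main chain, then that of the preliminary chain, and finally let the duration of the latter tend to infinity. Reflected diffusion in the cross section is ergodic with density proportional to $e^{ga}$, so the resulting start is equilibrated. \qed

\subsection{Narrow-to-wide passage in a strong field}

\begin{theorem}
\label{down}
In the cone, for $d=2$ or $3$, every $g>0$, and every starting point of depth $a_0$ on the narrow end,
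\begin{equation}
\tau_\nw\le\frac{L(\lambda+1/\lambda)+b-a_0}{D_0g}.
\label{bound}
\end{equation}
If the starting point lies in the vertical plane through the axis, which is always so for $d=2$, the ratio of the two sides tends to $1$ as $g\to\infty$. For the equilibrated start, $D_0g\,\tau_\nw\to L(\lambda+1/\lambda)$.
\end{theorem}

\begin{proof}
Let $V=x/\lambda+a$. By Eq.~(\ref{sde}), $dV$ is the sum of $g\,dt$, a martingale increment, and $\mathbf n\cdot\nabla V\,d\ell$. On the narrow end $\mathbf n\cdot\nabla V=1/\lambda$. On the lateral wall $\mathbf n\cdot\nabla V=\cos\theta\,(1-\cos\varphi)$. Both are nonnegative, and $V\le L/\lambda+R$ in $\Omega$. Optional stopping gives $g\,\E\min\{t_\nw,t\}\le L/\lambda+R-a_0$, and $t\to\infty$ yields (\ref{bound}).

In the time variable $gt$, the drift is $\mathbf e$ and the noise amplitude is $\sqrt{2/g}$. In a bounded convex domain the reflected path depends continuously, in the uniform norm, on the driving path and the starting point \cite{Tanaka}. The path therefore converges in probability to the noiseless one. From a start in the vertical plane, the noiseless path falls to the line $\varphi=0$, $\rho=h(x)$, and slides along it. During this motion $V$ grows at unit rate, and $x=L$ is first reached at time $L/\lambda+R-a_0$. Fatou's lemma gives the matching lower bound. For the equilibrated start the same argument applies, since the initial point converges in probability to the lowest point of the narrow end, where $a_0=b$.
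\end{proof}

\subsection{Wide-to-narrow passage in a strong field}

\begin{theorem}
\label{up}
In a fixed cone, uniformly over all starting points on the wide end,
\begin{equation}
\tau_\wn=\left(\frac Rb\right)^{(d-2)/2}\frac{e^{g\lambda L}}{D_0g^2\lambda\,\kappa(\theta)}\,\big[1+O(\varepsilon_g)\big]
\qquad(g\to\infty),
\label{main}
\end{equation}
where $\varepsilon_g=e^{-cg}$ for $d=2$, $\varepsilon_g=1/g$ for $d=3$, and
\begin{equation}
\kappa(\theta)=\frac{\pi+2\theta}{2\pi}\,\sin\frac{2\pi\theta}{\pi+2\theta}.
\label{kappa}
\end{equation}
\end{theorem}

The particle must climb to the lowest point of the narrow end, where the reflecting wall meets the absorbing face at the angle $\pi/2+\theta$. We first solve the stationary problem near this corner. We then bound the MFPT from both sides with a test function and a test flow, in the spirit of the potential-theoretic approach to metastability \cite{BEGK}.

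\subsubsection*{The corner problem}

Put $X=gx$ and $Y=g(b-\rho)$, and introduce polar coordinates by $X=s\sin\chi$, $Y=s\cos\chi$. The $(x,\rho)$ section of the cone lies in the wedge $\mathcal W=\{0<\chi<\alpha\}$, where $\alpha=\pi/2+\theta$.

\begin{lemma}
\label{corner}
There is a function $v$ on $\mathcal W$ that solves $\nabla\cdot(e^{-Y}\nabla v)=0$, vanishes at $\chi=0$, and has zero normal derivative at $\chi=\alpha$. It satisfies
\begin{gather}
e^{-Y}|\nabla v|^2\le\frac{Ce^{-cs}}{s},\qquad
\int_0^\infty e^{-Y}\partial_Xv(0,Y)\,dY=1,\qquad
\int_{\mathcal W}e^{-Y}|\nabla v|^2=\frac1\kappa,\label{v1}\\
|\kappa v-1|\le Ce^{-cs}\quad(Y\le0),\qquad|v|\le Ce^{Y/2}\quad(Y\ge0).\label{v2}
\end{gather}
\end{lemma}

\begin{proof}
We construct the stream function $P$ of the flow, using the reduction to Bessel functions that also underlies Kalinay's solution \cite{Kalinay}. With $\beta=\pi/2-\theta$ and $z=s/2$, let
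\begin{equation}
P=e^{-Y/2}\Psi,\qquad
\Psi=\frac2\pi\int_0^\infty K_{i\mu}(z)\,\frac{\cosh\beta\mu\,\cosh\chi\mu}{\cosh\alpha\mu}\,d\mu .
\label{KL}
\end{equation}
Shifting the contour in $K_{i\mu}(z)=\frac12\int_{\mathbb R}e^{-z\cosh t+i\mu t}dt$ gives $|K_{i\mu}(z)|\le e^{-\gamma\mu}K_0(z\cos\gamma)$ for $0\le\gamma<\pi/2$. With $\gamma=\pi/2-\theta/3$, we see that the integral converges for $|\chi|\le\alpha+\theta/3$ and decays exponentially in $s$. It solves $\nabla^2\Psi=\Psi/4$, that is, $\nabla\cdot(e^Y\nabla P)=0$. The Kontorovich-Lebedev formula \cite{GR}
\[
\frac2\pi\int_0^\infty K_{i\mu}(z)\cosh\beta\mu\,d\mu=e^{-z\cos\beta}
\]
shows that $P=1$ at $\chi=\alpha$, where $Y=-s\cos\beta$.

For small $s$, write $K_{i\mu}=\pi(I_{-i\mu}-I_{i\mu})/(2i\sinh\pi\mu)$. This expresses $\Psi$ as a principal-value integral of $I_{-i\mu}$ over the real line. Move the contour to $\operatorname{Im}\mu=1/2$. Since $\pi/2\alpha>1/2$, only the pole at $\mu=0$ contributes, and $\Psi=I_0(z)+O(s^{1/2})$. Interior gradient estimates in the enlarged sector now give $|\Psi|+|\nabla\Psi|\le Cs^{-1/2}e^{-cs}$ in $\mathcal W$.

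Define $v$ by
\[
\partial_Xv=-e^Y\partial_YP,\qquad\partial_Yv=e^Y\partial_XP,\qquad v(0,0)=0 .
\]
The equation for $P$ makes this definition consistent, and $e^{-Y}\nabla v$ is divergence-free. Because $P$ is even in $\chi$, we have $v=0$ at $\chi=0$. Because $P$ is constant at $\chi=\alpha$, the normal derivative of $v$ vanishes there. The identity $e^{-Y}|\nabla v|^2=|\nabla\Psi-\Psi\nabla Y/2|^2$ gives the first statement in (\ref{v1}). The flux in (\ref{v1}) equals $P(0,0)-P(0,\infty)=1$.

Integrating the gradient bound gives (\ref{v2}), provided that the limit $v_\infty$ of $v$ in the region $Y\le0$ equals $1/\kappa$. Moreover, $e^{-Y}|\nabla v|^2$ is the Jacobian of $(P,v)$. By Stokes' theorem its integral is $\oint P\,dv=v_\infty$, since only the side $\chi=\alpha$ contributes.

It remains to compute $v_\infty$. Along the ray $Y=0$,
\[
v_\infty=-\int_0^\infty\partial_YP\,dX=\int_0^\infty\Big(\Psi+\frac{\partial_\chi\Psi}{z}\Big)_{\chi=\pi/2}dz .
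\]
We use $\int_0^\infty K_{i\mu}(z)z^{p-1}dz=2^{p-2}|\Gamma((p+i\mu)/2)|^2$ \cite{GR}. For the first term we take $p=1$, which gives $\pi/[2\cosh(\pi\mu/2)]$. For the second we let $p\downarrow0$ by dominated convergence, which gives $\pi/[2\mu\sinh(\pi\mu/2)]$. These factors cancel the $\chi$-dependent factors in Eq.~(\ref{KL}), so the two terms are equal and
\[
v_\infty=2\int_0^\infty\frac{\cosh\beta\mu}{\cosh\alpha\mu}\,d\mu
=\frac{\pi}{\alpha\cos(\pi\beta/2\alpha)}=\frac{\pi}{\alpha\sin(\pi\theta/\alpha)}=\frac1\kappa .\qedhere
\]
\end{proof}

\subsubsection*{Proof of Theorem \ref{up}}

Let $T(\br)$ be the MFPT from $\br$ to $x=0$. Define
\[
Z=\int_\Omega e^{ga},\qquad M=\frac1Z\int_\Omega e^{ga}T .
\]
The backward equation, in weak form, states that $\int e^{ga}\nabla T\cdot\nabla H=\int e^{ga}H$ for every $H$ of finite energy that vanishes at $x=0$. In particular, $\int e^{ga}|\nabla T|^2=ZM$.

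\emph{Step 1: Mixing uniform in $g$.} Let both ends reflect. We use coupling by change of measure \cite{ATW}. Drive two particles, started at $\br$ and $\br'$, with the same noise. Until they meet, give the second an extra drift of size $|\br-\br'|/t$ toward the first. In a convex domain reflections cannot increase their distance, so they meet by time $t$.

By Girsanov's theorem the extra drift costs a relative entropy of at most $|\br-\br'|^2/4t$. By Pinsker's inequality, the two original laws at time $t$ differ in total variation by at most $|\br-\br'|/\sqrt{8t}$. This is at most $1/2$ for $t=(\operatorname{diam}\Omega)^2/2$. Iteration shows that the distance to equilibrium is at most $Ce^{-ct}$, independently of $g$. The process is reversible, so its spectral gap is at least $c$, and
\begin{equation}
\int_\Omega e^{ga}(T-M)^2\le C\int_\Omega e^{ga}|\nabla T|^2=CZM .
\label{poincare}
\end{equation}

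\emph{Step 2: Angular weights.} Let $\Lambda_0(\rho)$ be the integral of $e^{g\rho\cos\varphi}$ over $\varphi$, or its sum for $d=2$. It equals $2\cosh g\rho$ for $d=2$ and $2\pi I_0(g\rho)$ for $d=3$. Put $\Lambda=\rho^{d-2}\Lambda_0$. For large $g$ we have $\Lambda(\rho)\le C\Lambda(b)e^{-Y}$ on $[0,R]$. For $|\rho-b|\le b/2$,
\begin{equation}
\Lambda_0(\rho)=\Lambda_0(b)\,e^{-Y}\big[1+O\big((1+|Y|)\varepsilon_g\big)\big],
\label{weight}
\end{equation}
and the same holds for $\Lambda$. Laplace's method gives
\begin{equation}
\frac{Z}{\Lambda(b)}=\left(\frac Rb\right)^{(d-2)/2}\frac{e^{g\lambda L}}{g^2\lambda}\,[1+O(\varepsilon_g)].
\label{Z}
\end{equation}

\emph{Step 3: Lower bound on $M$.} Take $H=\kappa v(gx,g(b-\rho))$, independent of $\varphi$. Equations~(\ref{v1}), (\ref{v2}), and (\ref{weight}) give
\[
\int_\Omega e^{ga}|\nabla H|^2=\kappa\Lambda(b)[1+O(\varepsilon_g)],\qquad
\int_\Omega e^{ga}H=Z[1+O(e^{-cg})].
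\]
The weak equation and the Cauchy-Schwarz inequality give $(\int e^{ga}H)^2\le ZM\int e^{ga}|\nabla H|^2$. Hence
\[
M\ge\frac{Z}{\kappa\Lambda(b)}[1-O(\varepsilon_g)].
\]

\emph{Step 4: Upper bound on $M$.} Consider the flow
\[
\mathbf J=\frac{e^{gb\cos\varphi}}{\Lambda_0(b)}\,\rho^{2-d}e^{-Y}\,\nabla\big[v(gx,g(b-\rho))\big].
\]
It is divergence-free for $\rho>0$ and tangent to the lateral wall. Let $\omega(x,\rho)\in[0,1]$ be a fixed smooth cutoff, equal to $1$ near $(0,b)$ and supported within distance $\min\{b,L\}/2$ of that point. Since $T=0$ at $x=0$, the divergence theorem and (\ref{v1}) give
\begin{equation}
\int_\Omega\omega\,\mathbf J\cdot\nabla T+\int_\Omega(T-M)\,\mathbf J\cdot\nabla\omega
=M\int_{x=0}\omega J_x=M[1+O(e^{-cg})].
\label{green}
\end{equation}
The angular integral in $\int e^{-ga}|\mathbf J|^2$ equals $\Lambda_0(2b-\rho)/\Lambda_0(b)^2$. By (\ref{v1}) and (\ref{weight}),
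\[
\int_{\operatorname{supp}\omega}e^{-ga}|\mathbf J|^2=\frac{1+O(\varepsilon_g)}{\kappa\Lambda(b)},\qquad
\int_{\operatorname{supp}\nabla\omega}e^{-ga}|\mathbf J|^2=\frac{O(e^{-cg})}{\Lambda(b)} .
\]
We apply the Cauchy-Schwarz inequality to both terms on the left of Eq.~(\ref{green}), using (\ref{poincare}) for the second. This yields $M\le[ZM/\kappa\Lambda(b)]^{1/2}[1+O(\varepsilon_g)]$. Together with Step 3,
\begin{equation}
M=\frac{Z}{\kappa\Lambda(b)}[1+O(\varepsilon_g)].
\label{M}
\end{equation}

\emph{Step 5: Individual starting points.} We first show that early escape is rare. Let $\br_*$ be the lowest point of the wide end, and put
\[
V=|\br-\br_*|^2+\frac{4R^2}{L^2}(L-x)^2 .
\]
In the cone $R-\rho\ge\lambda(L-x)$, and
\[
|\br-\br_*|^2=(L-x)^2+(R-\rho)^2+2R\rho(1-\cos\varphi),\qquad R-a=(R-\rho)+\rho(1-\cos\varphi).
\]
Hence $V$ and $|\nabla V|^2$ are at most $C_1(R-a)$ for some constant $C_1$. Also $\partial_aV=-2(R-a)$. On the lateral wall and the wide end $\mathbf n\cdot\nabla V\le0$, by convexity and because $n_x>0$ on the lateral wall. For $F=e^{kV}$ with $k=g/C_1$,
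\[
(\nabla^2+g\partial_a)F\le kF\,[\nabla^2V-g(R-a)]\le Cg .
\]
The last inequality holds because the bracket is positive only where $kV\le C$. We have $V\le4R^2$ on the wide end and $V\ge4R^2+L^2$ on the narrow end. Optional stopping at time $t=g$ (in our units) therefore gives, for a start on the wide end,
\[
\Prob(t_\wn\le g)\le(e^{4kR^2}+Cg^2)\,e^{-k(4R^2+L^2)}=O(e^{-cg}).
\]

For any start, the Markov property and Step 1 at time $t=g$ give $T\le g+M+Ce^{-cg}\sup T$. Since $M$ is exponentially large, $\sup T\le M[1+O(e^{-cg})]$. For a start on the wide end they also give
\[
T\ge M-\big[Ce^{-cg}+\Prob(t_\wn\le g)\big]\sup T .
\]
Thus $T=M[1+O(e^{-cg})]$ on the wide end. Equations~(\ref{Z}) and (\ref{M}) complete the proof. \qed

\subsection{Comparison with the one-dimensional description}

For the starts covered by Theorem~\ref{mono}, the MFPTs in a cone are \emph{strictly} monotone. Indeed, the passage times have exponential tails, so Girsanov's formula shows that their means are analytic in $g$. They are monotone by Theorem~\ref{mono} and nonconstant by Theorems~\ref{down} and \ref{up}. Therefore $\tau_\nw$ decreases strictly and continuously to zero. It has neither a minimum at finite force nor a jump at infinite force. Pinning the particle to the floor does not slow it down, because the floor descends toward the exit and the sliding speed grows in proportion to $g$.

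For the equilibrated start, Theorem~\ref{down} confirms the first FJ formula in Eq.~(\ref{FJlim}) at every slope. The second formula has the right exponential and the right power of $g$, but the wrong constant. For $d=2$,
\begin{equation}
\lim_{g\to\infty}\frac{\tau^{\rm FJ}_\wn}{\tau_\wn}
=\frac{\kappa(\theta)}{\sin\theta\cos\theta}
=\frac{\operatorname{sinc}[2\pi\theta/(\pi+2\theta)]}{\operatorname{sinc}2\theta}>1,
\label{ratio}
\end{equation}
where $\operatorname{sinc}u=\sin u/u$, which decreases on $(0,\pi)$. The ratio is $1+8\lambda^3/3\pi+O(\lambda^4)$ for small slopes. It equals $3\sqrt3/4\approx1.30$ at $\lambda=1$, is about $1.83$ at $\lambda=\sqrt3$, and grows like $\lambda$ for steep walls.

The discrepancy arises within a distance of order $1/g$ from the absorbing corner. The density there varies as rapidly along the channel as across it, and this region controls the escape rate. A different bulk diffusivity cannot remove the error. Suppose that $D(x)$ in Eq.~(\ref{FJ}) tends uniformly to a constant $D_\infty$ as $g\to\infty$. Theorem~\ref{down} then requires $D_\infty=D_0\cos^2\theta$, whereas Theorem~\ref{up} requires $D_\infty=D_0\kappa/\lambda$. By Eq.~(\ref{ratio}), these values differ for every $\lambda>0$.

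\section{Summary and conclusions}
\label{summary}

We have determined how a transverse force changes the crossing times of symmetric channels in two and three dimensions, directly from the reflected diffusion. For every smooth monotone profile and an equilibrated start, increasing the force makes narrow-to-wide passage stochastically faster and wide-to-narrow passage stochastically slower. This rules out the optimum proposed in Ref.~\cite{PCMD}.

For cones we obtained both strong-field laws, Eqs.~(\ref{bound}) and (\ref{main}). In two dimensions the modified FJ equation is asymptotically exact for equilibrated narrow-to-wide passage, while in the opposite direction it misses the corner factor (\ref{ratio}). The same function $\kappa(\theta)$ governs the three-dimensional tube.

Theorem~\ref{mono} does not cover starts above the axis or a uniform initial distribution. Some restriction is to be expected, since the derivative of the MFPT at $g=0$ changes sign when the starting point is mirrored in the axis. The bound (\ref{bound}) holds for all starts, however, so a global minimum at finite force is excluded in every case. Monotonicity for the uniform start, and the behavior of asymmetric channels, remain open.

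\begin{thebibliography}{99}
\bibitem{Hanggi} P. H\"anggi and F. Marchesoni, Rev. Mod. Phys. \textbf{81}, 387 (2009).
\bibitem{Jacobs} M. H. Jacobs, \emph{Diffusion Processes} (Springer, New York, 1967).
\bibitem{Zw} R. Zwanzig, J. Phys. Chem. \textbf{96}, 3926 (1992).
\bibitem{RR} D. Reguera and J. M. Rub\'i, Phys. Rev. E \textbf{64}, 061106 (2001).
\bibitem{KP} P. Kalinay and J. K. Percus, Phys. Rev. E \textbf{74}, 041203 (2006).
\bibitem{BDB} A. M. Berezhkovskii, L. Dagdug, and S. M. Bezrukov, J. Chem. Phys. \textbf{143}, 164102 (2015).
\bibitem{Kalinay} P. Kalinay, Phys. Rev. E \textbf{84}, 011118 (2011).
\bibitem{PD} I. Pompa-Garc\'ia and L. Dagdug, Phys. Rev. E \textbf{104}, 044118 (2021).
\bibitem{PCMD} I. Pompa-Garc\'ia, R. Castilla, R. Metzler, and L. Dagdug, arXiv:2206.10116; Phys. Rev. E \textbf{106}, 064137 (2022).
\bibitem{PMD} I. Pompa-Garc\'ia \emph{et al.}, J. Phys.: Conf. Ser. \textbf{2839}, 012004 (2024).
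\bibitem{EPR} S. Evans, E. A. Pek\"oz, and R. Righter, arXiv:2301.08328.
\bibitem{GM} X. Geng and G. Markowsky, arXiv:2408.00277.
\bibitem{Ginibre} J. Ginibre, Commun. Math. Phys. \textbf{16}, 310 (1970).
\bibitem{Saisho} Y. Saisho, Probab. Theory Relat. Fields \textbf{74}, 455 (1987).
\bibitem{Slominski} L. S\l omi\'nski, Stochastic Process. Appl. \textbf{50}, 197 (1994).
\bibitem{Topkis} D. M. Topkis, Oper. Res. \textbf{26}, 305 (1978).
\bibitem{Tanaka} H. Tanaka, Hiroshima Math. J. \textbf{9}, 163 (1979).
\bibitem{BEGK} A. Bovier, M. Eckhoff, V. Gayrard, and M. Klein, J. Eur. Math. Soc. \textbf{6}, 399 (2004).
\bibitem{GR} I. S. Gradshteyn and I. M. Ryzhik, \emph{Table of Integrals, Series, and Products}, 7th ed. (Academic Press, Amsterdam, 2007).
\bibitem{ATW} M. Arnaudon, A. Thalmaier, and F.-Y. Wang, Bull. Sci. Math. \textbf{130}, 223 (2006).
\end{thebibliography}

\end{document}
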